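# Infinite products of Chevalley generators: braid limits in Kac–Moody groups and the principal ideal conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that, in affine type A, an infinite product of positive Chevalley generators is unchanged by an infinite sequence of braid moves. We determine exactly when this holds in an arbitrary symmetrizable Kac–Moody group. In particular, it always holds in affine and hyperbolic types. The proof rests on an inequality that contains their conjectured Kac–Moody exchange lemma. We then prove their principal ideal conjecture and their injectivity conjecture, in every affine type, and describe all reduced factorizations of a given infinite product.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g$ be the split real Kac–Moody algebra of a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with generators $e_i,f_i$ and Weyl group $W$. Write $\le$ for the right weak order and $\le_B$ for the Bruhat order. An *ideal* is a nonempty lower set for $\le$. It is *directed* if any two of its elements have an upper bound in it.

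Put $x_i(a)=\exp(ae_i)$, and let $U_{\ge0}$ be the monoid generated by the $x_i(a)$ with $a\ge0$. It is the disjoint union of Lusztig's cells
$$U_w=\{x_{i_1}(a_1)\cdots x_{i_l}(a_l):a_k>0\},\qquad w=s_{i_1}\cdots s_{i_l}\text{ reduced}.$$
If $X\in U_w$ and $u\le w$, there is a unique factorization $X=X_uX'$ with $X_u\in U_u$ and $X'\in U_{u^{-1}w}$. Let $\chi_i(X)$ be the sum of the parameters of the factors $x_i$ in $X$, and put $\|X\|=\sum_i\chi_i(X)$. Let $\overline U$ be the closure of $U_{\ge0}$ in the completed unipotent group $\hat U$.

For an infinite reduced word $\mathbf i=i_1i_2\cdots$, let $W(\mathbf i)$ be the ideal generated by its prefixes, and let $\operatorname{Inv}(\mathbf i)$ be the union of their inversion sets. The sets $W(\mathbf i)$ are exactly the infinite directed ideals. We use three relations on words.

- The *limit weak order* is given by $\mathbf j\le\mathbf i$ if $W(\mathbf j)\subseteq W(\mathbf i)$, or equivalently $\operatorname{Inv}(\mathbf j)\subseteq\operatorname{Inv}(\mathbf i)$. This means that $\mathbf j$ is a *braid limit* of $\mathbf i$ [LP, LT].
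- We write $\mathbf i\le_B\mathbf j$ if every prefix of $\mathbf i$ is below some prefix of $\mathbf j$ in Bruhat order.
- Two words lie in the same *block* if their inversion sets have finite symmetric difference.

For a positive summable sequence $\mathbf a$, put
$$x_{\mathbf i}(\mathbf a)=x_{i_1}(a_1)x_{i_2}(a_2)\cdots\in\hat U.$$
Let $E_{\mathbf i}$ be the image of $x_{\mathbf i}$, and let $\Omega$ be the union of the $E_{\mathbf i}$ over all infinite reduced words.

Denote the partial products by $X^{(k)}$. For $u\in W(\mathbf i)$, the element $(X^{(k)})_u$ is independent of $k$ for large $k$. If $\mathbf j\le\mathbf i$ and $u$ runs through the prefixes of $\mathbf j$, these elements are the partial products of an infinite product of type $\mathbf j$. Its parameter sequence is denoted $R_{\mathbf i}^{\mathbf j}(\mathbf a)$. It is the result of applying the infinitely many braid moves to $\mathbf a$.

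In type $A_{n-1}^{(1)}$ these are the objects of [LP], where $x_{\mathbf i}$ is written $e_{\mathbf i}$.

### 1.2. Previous results

Lam and Pylyavskyy [LP] proved the following in type $A_{n-1}^{(1)}$. We use the numbering of the arXiv version.

- The *TNN braid limit theorem* (Theorem 5.5): $x_{\mathbf i}(\mathbf a)=x_{\mathbf j}(R_{\mathbf i}^{\mathbf j}(\mathbf a))$ whenever $\mathbf j\le\mathbf i$. They remark that this fails in some Kac–Moody groups.
- The *totally positive exchange lemma* (Theorem 8.1), and uniqueness of factorization into elements of $\Omega$ (Theorem 7.12).
- The map $x_{\mathbf i}$ is not injective unless $\mathbf i$ is minimal in its block. Injectivity holds for $n=2$, for infinite Coxeter words when $n=3$, and on a specified part of the domain for general infinite Coxeter words (§6).

The limit weak order was studied further by Lam–Thomas [LT], Wang [Wa] and Gaetz–Gao [GG]. The last two papers solve the combinatorial problems of [LP] on minimal elements. Total positivity for finite products in Kac–Moody groups has been developed by Lusztig, Bao–He and He–Xie, among others [L2, BH, HX]. To my knowledge, the results listed above remain the best on the maps $x_{\mathbf i}$, and the conjectures addressed below were open.

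### 1.3. New results

Theorems A and B hold in every symmetrizable type.

**Theorem A (Bruhat monotonicity).** *Let $X\in U_w$ and $u,v\le w$. If $u\le_Bv$, then $\chi_i(X_u)\le\chi_i(X_v)$ for all $i\in I$.*

The case $v=s_ru$ is the totally positive exchange lemma. So Theorem A proves [LP, Conjecture 10.14] for all symmetrizable Kac–Moody groups.

**Theorem B (sharp braid limit theorem).** *Let $\mathbf i,\mathbf j$ be infinite reduced words.*

(a) *If $\mathbf j\le\mathbf i$ and $\mathbf i\le_B\mathbf j$, then $x_{\mathbf i}(\mathbf a)=x_{\mathbf j}(R_{\mathbf i}^{\mathbf j}(\mathbf a))$ for all $\mathbf a$.*

(b) *If $\mathbf i\not\le_B\mathbf j$, then $E_{\mathbf i}\cap E_{\mathbf j}=\varnothing$.*

(c) *Some $X\in E_{\mathbf i}$ lies in no $E_{\mathbf k}$ with $\mathbf k\not\le\mathbf i$.*

(d) *The identity in (a) holds for all pairs $\mathbf j\le\mathbf i$ if and only if, for every $i\in I$, the set $i^\perp=\{j:a_{ij}=0\}$ generates a finite subgroup of $W$. This is so in all affine and all hyperbolic types.*

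Thus $E_{\mathbf i}\subseteq E_{\mathbf j}$ if and only if $\mathbf j\le\mathbf i\le_B\mathbf j$. In affine type the Bruhat condition is automatic, and this proves [LP, Conjecture 10.3].

Call a factorization $X=x_{\mathbf i}(\mathbf a)$ *greedy* if each $a_k$ is the largest $c$ with $x_{i_k}(-c)(X^{(k-1)})^{-1}X\in\Omega$. In type A this agrees with the definition in [LP], by their Theorem 7.12(1).

**Theorem C.** *Let $\mathfrak g$ be of any affine type, twisted or untwisted.*

(a) *For each $X\in\Omega$ there is an infinite reduced word $\mathbf m(X)$ such that*
$$X\in E_{\mathbf i}\iff\mathbf i\le\mathbf m(X).$$
*Hence $E_{\mathbf i}\cap E_{\mathbf j}=E_{\mathbf i\vee\mathbf j}$ if $\mathbf i$ and $\mathbf j$ have an upper bound, and the intersection is empty otherwise.*

(b) *Every $X\in E_{\mathbf i}$ has a greedy factorization of type $\mathbf i$.*

(c) *The map $x_{\mathbf i}$ is injective if and only if $\mathbf i$ is minimal in its block.*

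(d) *If $XZ=X'Z'$ with $X,X'\in\Omega$ and $Z,Z'\in\overline U$, then $X=X'$.*

Parts (a)–(c) are new already in type A. Part (a) proves the principal ideal conjecture [LP, Conjectures 10.6 and 10.7] and solves their Problem 10.4. Part (b) answers their Question 10.16 and, with (a), proves Conjecture 10.17. Part (c) proves Conjecture 6.3.

In §7 we also describe every fibre of $x_{\mathbf i}$ (their Problem 10.10) and treat non-reduced words (their Question 10.13). We do not treat non-symmetrizable matrices, and we make no claim about Theorem C in indefinite type.

## 2. Preliminaries

We use [Ka, Ku] for standard facts. The group $\hat U$ lies in $\prod_\nu U(\mathfrak n^+)_\nu$ and has the product topology. Each $\chi_i$ extends to a continuous homomorphism $\hat U\to\mathbb R$.

The degree $d$ part of $X\in U_{\ge0}$ is a nonnegative combination of monomials in the $e_i$, with coefficient sum $\|X\|^d/d!$. Consequently, subsets of $\overline U$ on which $\|\cdot\|$ is bounded are relatively compact, and
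$$Z_m\in\overline U,\quad\|Z_m\|\to0\quad\Longrightarrow\quad Z_m\to1.\tag{1}$$

We work in the Kac–Moody group with Borel subgroup $B=T\hat U$, and put $T_{>0}=\exp\mathfrak h$. Let $y_i(a)=\exp(af_i)$. The Chevalley involution exchanges $x_i$ and $y_i$. We use it to define $U^-_{\ge0}$ and $U_w^-$, and to define $Y_u$ and $\chi_i(Y)$ for $Y\in U^-_{\ge0}$.

Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ by any reduced word. A computation in $SL_2$ gives
$$y_i(a)=x_i(a^{-1})\,\dot s_i\,\alpha_i^\vee(a)\,x_i(a^{-1}).\tag{2}$$

Let $Y=y_{j_1}(c_1)\cdots y_{j_l}(c_l)$ with all $c_k>0$, and let $a\in\mathbb R$ satisfy $1+a\chi_i(Y)>0$. Put $q_k=1+a\sum_{r\le k,\ j_r=i}c_r$, so that $q_k>0$. Moving $x_i(a)$ past one factor at a time gives
$$x_i(a)Y=y_{j_1}(c_1')\cdots y_{j_l}(c_l')\,\alpha_i^\vee(q_l)\,x_i(a/q_l),\qquad
c_k'=\begin{cases}c_k/(q_{k-1}q_k),&j_k=i,\\ c_k\,q_k^{-a_{ij_k}},&j_k\ne i.\end{cases}\tag{3}$$
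Denote the product of the $y_{j_k}(c'_k)$ by $x_i(a)*Y$.

For a dominant integral weight $\lambda$, let $V(\lambda)$ be the integrable module with highest weight vector $\xi_\lambda$. Let $\xi_\lambda^*$ be the coordinate functional of $\xi_\lambda$. Put
$$\xi_{w\lambda}=\dot w\xi_\lambda,\qquad\Delta_{w\lambda}(X)=\xi_\lambda^*(X\xi_{w\lambda}).$$
The vector $\xi_{w\lambda}$ is obtained from $\xi_\lambda$ by applying divided powers of the $f_i$. Let $\omega_i$ be the fundamental weights and $\rho=\sum\omega_i$.

We use four known facts.

**(F1) Cells** [L1, L2, BH]. Each reduced word for $w$ parametrizes $U_w$ bijectively, and $U_w^-\subseteq B\dot wB$. For $a>0$ we have $U_wx_i(a)\subseteq U_{\max(w,ws_i)}$, and similarly on the left.

Write $Y\mid X$ for left divisibility in $U_{\ge0}$ or in $U^-_{\ge0}$. It follows that if $Y\in U_v$ divides $X\in U_w$, then $v\le w$. Also, if $s_i\le w$ and $X_{s_i}=x_i(c)$, then $x_i(a)\mid X$ exactly when $a\le c$. The quotient lies in $U_w$ exactly when $a<c$.

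**(F2) Positivity.** All the numbers $\xi_\lambda^*(e_{i_1}\cdots e_{i_k}f_{j_1}\cdots f_{j_l}\xi_\lambda)$ are nonnegative.

Indeed, by Kang and Kashiwara [KK], the integral form of $V(\lambda)$ is the Grothendieck group of projective modules over cyclotomic Khovanov–Lauda–Rouquier algebras. There $e_i$ and $f_i$ are induced by functors, and these numbers are dimensions of vector spaces. In particular, $\Delta_{w\lambda}(x_{i_1}(a_1)\cdots x_{i_l}(a_l))$ is a polynomial with nonnegative coefficients, and $\Delta_{w\lambda}\ge0$ on $\overline U$.

**(F3) Extremal coefficients** [BZ, Ku]. If $Y\in U_w^-$, then $Y\xi_\lambda$ lies in the Demazure module $U(\mathfrak n^+)\xi_{w\lambda}$, and its coefficient on $\xi_{w\lambda}$ is positive. The transposed statement has an explicit form. For a reduced word of $w$, with $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$,
$$\Delta_{w^{-1}\lambda}\big(x_{i_1}(a_1)\cdots x_{i_l}(a_l)\big)=\prod_ka_k^{\langle\lambda,\beta_k^\vee\rangle}\qquad(a_k\in\mathbb R).\tag{4}$$
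Moreover, $\xi_{u\rho}\in U(\mathfrak n^+)\xi_{w\rho}$ only if $u\le_Bw$. So $\Delta_{u^{-1}\rho}$ vanishes on $U_w$ unless $u\le_Bw$.

**(F4) Finite type** [L1, §4 and Theorem 8.7]. Suppose $K\subseteq I$ generates a finite group $W_K$, with longest element $w_K$. In the corresponding finite-dimensional unipotent group, $U_{w_K}$ is open, and its closure is $U_{K,\ge0}=\bigcup_{w\in W_K}U_w$. There is a bijection $\theta:U_{w_K}^-\to U_{w_K}$ characterized by $YB=\theta(Y)\dot w_KB$.

## 3. Proof of Theorem A

By the Chevalley involution, we may assume $X\in U_w^-$. Fix $i$ and write $\omega=\omega_i$. For $\zeta\in V(\omega)$ with $\xi_\omega^*(\zeta)\neq0$, set
$$\phi(\zeta)=\frac{\xi_\omega^*(e_i\zeta)}{\xi_\omega^*(\zeta)}.$$
Then $\phi(\xi_\omega)=0$, and $\phi(Y\zeta)=\chi_i(Y)+\phi(\zeta)$ for $Y\in U^-_{\ge0}$.

**Step 1. There is $n\in U_{\ge0}$ with $XB=n\dot wB$.** This is a form of the twist of Berenstein and Zelevinsky [BZ].

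We induct on $\ell(w)$. Write $X=y_j(a)X'$ with $X'\in U^-_{w'}$ and $w'=s_jw$ shorter than $w$. By induction, $X'B=n'\dot w'B$ with $n'\in U_{\ge0}$. The Chevalley involution applied to (3) gives $y_j(a)n'=n''t\,y_j(a')$, with $n''\in U_{\ge0}$, $t\in T_{>0}$ and $a'>0$. Since $w'^{-1}\alpha_j>0$, formula (2) gives
$$y_j(a')\dot w'B=x_j(1/a')\dot wB.$$
Moving $t$ to the right completes the induction.

For $u\le w$, there is only one chamber of the building $G/B$ at Weyl distance $u$ from $B$ and $u^{-1}w$ to $XB$. Both $X_uB$ and $n\dot uB$ have this property, so they are equal. Hence
$$\chi_i(X_u)=\phi(n\xi_{u\omega})\qquad(u\le w),\tag{5}$$
and in particular the right side is defined.

**Step 2. A monotone flow.** Let $(\cdot|\cdot)$ be the standard invariant form on $\mathfrak g$. Define $h\in\mathfrak h$ by $(h|\cdot)=\rho$ on $\mathfrak h$. Then $\alpha_j(h)>0$ for all $j$, and
$$(z|h)=\xi_\rho^*(z\xi_\rho)\qquad(z\in\mathfrak g).\tag{6}$$
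We claim that, for every $Z\in U^-_{\ge0}$, the function
$$\psi(\tau)=\phi(ne^{-\tau h}Z\xi_\omega)$$
is nondecreasing. It is defined for all $\tau$, by (F2). Conjugation by $e^{-\tau h}$ preserves $U^-_{\ge0}$, so it suffices to prove $\psi'(0)\ge0$.

By (3), we can write $nZ=Yb$ with $Y\in U^-_{\ge0}$ and $b\in U_{\ge0}T_{>0}$. Put
$$g=Y^{-1}n=bZ^{-1}.$$
Then $\psi(\tau)=\chi_i(Y)+\phi(ge^{-\tau h}g^{-1}\xi_\omega)$. So $-\psi'(0)$ is the coefficient of $f_i$ in $\operatorname{Ad}(g)h$. By invariance of the form and (6),
$$-(e_i|f_i)\,\psi'(0)=(e_i\,|\operatorname{Ad}(g)h)=\xi_\rho^*(g^{-1}e_i\,g\,\xi_\rho)=\xi_\rho^*(b^{-1}e_iY^{-1}\xi_\rho).$$
The last equality uses $g^{-1}=Zb^{-1}$ on the left and $g=Y^{-1}n$ on the right, together with $\xi_\rho^*Z=\xi_\rho^*$ and $n\xi_\rho=\xi_\rho$.

Now expand the exponentials in $b^{-1}$ and $Y^{-1}$. The torus factor contributes a positive scalar. A nonzero term contains equally many $e$'s and $f$'s, and each of them carries a minus sign except for the displayed $e_i$. So the number of minus signs is odd, and by (F2) every term is nonpositive. Since $(e_i|f_i)>0$, the claim follows.

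**Step 3. Conclusion.** Let $Z\in U_v^-$. By (F3), the line through $e^{-\tau h}Z\xi_\omega$ tends to the line through $\xi_{v\omega}$ as $\tau\to+\infty$. Step 2 therefore gives
$$\phi(nZ\xi_\omega)\le\phi(n\xi_{v\omega}).$$
Since $u\le_Bv$, we obtain the same inequality for all $Z\in U_u^-$ by letting some parameters tend to zero. Apply it to $e^{-\tau h}Ze^{\tau h}\in U_u^-$ and let $\tau\to+\infty$. This gives $\phi(n\xi_{u\omega})\le\phi(n\xi_{v\omega})$. By (5), this is Theorem A. ∎

## 4. Proof of Theorem B

**(a)** As in [LP, §8], we compare sums of parameters. Let $X=x_{\mathbf i}(\mathbf a)$, and let $Y^{(l)}$ be the partial products of $x_{\mathbf j}(R_{\mathbf i}^{\mathbf j}(\mathbf a))$. Each $Y^{(l)}$ divides $X^{(k)}$ for large $k$, so $X=Y^{(l)}Z_l$ with $Z_l\in\overline U$.

Given $k$, the $k$-th prefix of $\mathbf i$ is Bruhat-below the $l$-th prefix of $\mathbf j$ for large $l$. Both prefixes lie in $W(\mathbf i)$. Theorem A, applied to a long partial product of $X$, gives $\|X^{(k)}\|\le\|Y^{(l)}\|$. Hence $\|Z_l\|\to0$, and $Y^{(l)}\to X$ by (1).

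**(b)** Suppose $X\in E_{\mathbf i}\cap E_{\mathbf j}$, and let $u$ be a prefix of $\mathbf i$. By (F2) and (4), $\Delta_{u^{-1}\rho}(X)>0$. By continuity, $\Delta_{u^{-1}\rho}$ is nonzero on some partial product of a factorization of $X$ of type $\mathbf j$. By (F3), $u$ is Bruhat-below a prefix of $\mathbf j$.

**(c)** We first show that
$$Y,\,YZ\in U_{\ge0},\quad Z\in\overline U\quad\Longrightarrow\quad Z\in U_{\ge0}.\tag{7}$$
By induction we may assume $Y=x_i(a)$. Write $YZ=x_i(c)X'$ with $c\ge0$, $X'\in U_w$ and $\ell(s_iw)>\ell(w)$. Then $Z=x_i(c-a)X'$. By (4), $\Delta_{(s_iw)^{-1}\omega_i}(Z)$ is a positive multiple of $c-a$. It is nonnegative, so $c\ge a$. This proves (7).

Choose compact sets $\mathcal K_1\subseteq\mathcal K_2\subseteq\cdots$ with union $\bigcup_{v\notin W(\mathbf i)}U_v$. Each set $\mathcal K_k\overline U$ is closed. For any $a_1,\dots,a_k>0$, it does not contain $X^{(k)}$, by (7) and (F1). By (1), there is $\varepsilon_k>0$, depending on $a_1,\dots,a_k$, such that
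$$X^{(k)}Z\notin\mathcal K_k\overline U\qquad\text{for all }Z\in\overline U\text{ with }\|Z\|\le\varepsilon_k.$$
Choose recursively $a_l=2^{-l}\min(1,\varepsilon_1,\dots,\varepsilon_{l-1})$. Then $X=x_{\mathbf i}(\mathbf a)$ lies in no $\mathcal K_k\overline U$. So if $X\in E_{\mathbf k}$, every prefix of $\mathbf k$ belongs to $W(\mathbf i)$.

**(d)** Suppose $W_{i^\perp}$ is infinite. Take an infinite reduced word $\mathbf j$ in this subgroup, and put $\mathbf i=i\mathbf j$. Then $\mathbf j\le\mathbf i$ and $\mathbf i\not\le_B\mathbf j$, so the identity fails by (b).

Conversely, suppose the identity fails for some $\mathbf j\le\mathbf i$. By (a), $\mathbf i\not\le_B\mathbf j$. Let $K$ be the set of letters occurring infinitely often in $\mathbf j$, and let $v$ be a prefix of $\mathbf j$ after which only those letters occur. The directed ideal
$$J=\{z:v\le vz\in W(\mathbf i)\}$$
has infinite intersection with $W_K$. It is not contained in $W_K$, since otherwise $\mathbf i\le_B\mathbf j$. So $J$ contains an element $ps_i$ with $p\in W_K$ and $i\notin K$.

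Taking joins of $p$ with elements of $J\cap W_K$, we find infinitely many $z\in W_K$ with $p\le pz\in J$. For each such $z$, directedness gives $y\in W$ with $z\le y$ and $s_i\le y$. The positive root $\gamma=z^{-1}\alpha_i$ satisfies
$$\operatorname{Inv}(z^{-1}s_i)=\operatorname{Inv}(z^{-1})\cup\{\gamma\},\qquad\gamma\in\operatorname{Inv}(z^{-1}y),\qquad\operatorname{Inv}(z^{-1})\cap\operatorname{Inv}(z^{-1}y)=\varnothing.$$
Thus no other root lies in every inversion set that contains $\gamma$. By the theorem of Brink and Howlett [BrH], only finitely many roots have this property.

It follows that the stabilizer of $\alpha_i$ in $W_K$ is infinite. Since $-\alpha_i$ is dominant for $K$, this stabilizer is $W_{K\cap i^\perp}$. So $W_{i^\perp}$ is infinite.

In affine type, all proper standard parabolic subgroups are finite. In hyperbolic type, suppose $K\subseteq i^\perp$ is connected and not of finite type. Adding a node adjacent to $K$ gives a connected subdiagram that omits $i$ and is neither finite nor affine. This is impossible. ∎

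## 5. Greedy division in affine type

From now on $\mathfrak g$ is affine. Every letter then occurs infinitely often in every infinite reduced word, so $\mathbf i\le_B\mathbf j$ always holds.

### 5.1. Alcoves

We use the usual action of $W$ on a Euclidean affine space of dimension $|I|-1$, with direction space $\mathbb V$ [Ka, Chapter 6]. Real roots $\gamma\in\Phi$ are affine functions, with walls $H_\gamma$ and linear parts $\bar\gamma$. There are finitely many linear parts, and the null root $\delta$ is the constant function $1$. A coroot $\beta^\vee$ gives a vector $\bar\beta^\vee\in\mathbb V$, perpendicular to $H_\beta$, with $\bar\gamma(\bar\beta^\vee)=\langle\gamma,\beta^\vee\rangle$.

If $\mathcal A$ is the fundamental alcove, then $\operatorname{Inv}(u)$ consists of the positive roots that are negative on $u\mathcal A$. The translations $t_\mu\in W$ form a full lattice $\Lambda\subset\mathbb V$. For $\mu\in\mathbb V$, put
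$$\Phi_\mu=\{\gamma\in\Phi:\bar\gamma(\mu)=0\},\qquad N_\mu=\{\gamma\in\Phi^+:\bar\gamma(\mu)<0\}.$$
Let $0\ne\mu\in\Lambda$ and $u\in W$. Evaluating roots on $u\mathcal A+m\mu$ shows that the sets $\operatorname{Inv}(t_{m\mu}u)$ increase with $m$ once $m$ is large, and that their limit is
$$N_\mu\cup(\operatorname{Inv}(u)\cap\Phi_\mu).\tag{8}$$
By Cellini–Papi [CP] and Ito [It], the inversion set of every infinite reduced word has this form (see also [LP, Theorem 4.2]). The words that are minimal in their blocks are therefore those with inversion set $N_\mu$.

### 5.2. The structural proposition

Theorem C will follow from the next proposition. The idea of greedy division comes from [LP, §9].

**Proposition 5.1.** *There is a set $\mathcal P\subseteq\hat U$ with the following properties.*

(P1) *We have $\|X\|>0$ for $X\in\mathcal P$, and $U_{\ge0}\mathcal P\subseteq\mathcal P$. If every letter occurs infinitely often in a word $\mathbf i$, reduced or not, then $x_{\mathbf i}(\mathbf a)\overline U\subseteq\mathcal P$.*

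(P2) *For $X\in\mathcal P$ and $i\in I$, the set $\{a\ge0:x_i(-a)X\in\mathcal P\}$ is a closed interval $[0,d_i(X)]$.*

*Given a word $i_1\cdots i_l$, put $Q_0=X$, $a_k=d_{i_k}(Q_{k-1})$ and $Q_k=x_{i_k}(-a_k)Q_{k-1}$. Call the word admissible if all these greedy parameters $a_k$ are positive.*

(P3) *The admissible words are exactly the reduced words of the elements of an ideal $D(X)$. For $u\in D(X)$, the product $\Gamma_u(X)=x_{i_1}(a_1)\cdots x_{i_l}(a_l)$ does not depend on the reduced word of $u$.*

(P4) *The ideal $D(X)$ is directed.*

We assume $|I|\ge3$ until §6.4, and define
$$\mathcal P=\{X\in\hat U:\Delta_{w\omega_i}(X)>0\text{ for all }w\in W,\ i\in I\}.$$

### 5.3. Proof of (P1) and (P2)

Fix $X\in\mathcal P$. We claim that for every $w\in W$,
$$X\dot w\in Y_wT_{>0}\hat U\quad\text{for some }Y_w\in U_w^-,\qquad\text{and}\qquad(Y_w)_u=Y_u\quad(u\le w).\tag{9}$$
Suppose $X\dot w=Y_wtb$ with $t\in T_{>0}$ and $b\in\hat U$, and let $ws_i>w$. Then $\Delta_{ws_i\omega_i}(X)=\omega_i(t)\chi_i(b)$, so $c=\chi_i(b)$ is positive. By (2),
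$$b\dot s_i\in x_i(c)\dot s_i\hat U\subseteq y_i(1/c)T_{>0}\hat U.$$
So $Y_{ws_i}=Y_wy_i(c')$ with $c'>0$. Induction and the uniqueness of the Gauss decomposition prove (9).

It follows that, for all real $a$,
$$\Delta_{w\omega_j}(x_i(a)X)=\begin{cases}(1+a\chi_i(Y_w))\,\Delta_{w\omega_i}(X),&j=i,\\ \Delta_{w\omega_j}(X),&j\ne i.\end{cases}\tag{10}$$
This shows that $U_{\ge0}\mathcal P\subseteq\mathcal P$. Also $\chi_i=\Delta_{s_i\omega_i}$ is positive on $\mathcal P$. The last assertion of (P1) follows from (F2) and (4), because every finite word is a subword of $\mathbf i$.

The supremum of $\chi_i(Y_w)$ over $w\in W$ is not attained, since every $w$ is a prefix of an infinite reduced word. So (10) gives (P2), with
$$d_i(X)=\inf_{w\in W}\frac1{\chi_i(Y_w)}.$$

**Lemma 5.2.** *This infimum can be computed along the prefixes of any one infinite reduced word.*

*Proof.* Put $\sigma(\mathbf j)=\sup\{\chi_i(Y_u):u\in W(\mathbf j)\}$. It suffices to show that $\sigma$ is constant.

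Suppose $\mathbf j\le\mathbf j'$. Clearly $\sigma(\mathbf j)\le\sigma(\mathbf j')$. Each $u\in W(\mathbf j')$ is Bruhat-below a prefix $v$ of $\mathbf j$, and $u,v$ have an upper bound $w\in W(\mathbf j')$. Theorem A for $Y_w$ gives $\chi_i(Y_u)\le\chi_i(Y_v)$. Thus $\sigma(\mathbf j)=\sigma(\mathbf j')$.

It remains to see that the limit weak order is connected. By (8), every word lies above one with inversion set $N_\mu$. The sets $N_\mu$ are ordered like the nonzero faces of the finite Coxeter arrangement in $\mathbb V$. Those faces triangulate a sphere of dimension $|I|-2\ge1$, which is connected. ∎

### 5.4. Proof of (P3)

**Lemma 5.3.** *Let $K\subset I$ have two elements. There is a map $\Theta:\mathcal P\to U_{K,\ge0}$ such that, for $i\in K$ and $a\ge0$,*
$$a\le d_i(X)\iff x_i(a)\mid\Theta(X).$$
*When these conditions hold, $\Theta(x_i(-a)X)=x_i(-a)\Theta(X)$.*

*Proof.* The group $W_K$ is finite. We first establish two properties of the bijection $\theta$ of (F4).

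The first is that, for $Y\in U^-_{w_K}$, $i\in K$ and $a\ge0$,
$$x_i(-a)\theta(Y)\in U_{w_K}\iff a\chi_i(Y)<1,\quad\text{and then}\quad x_i(-a)\theta(Y)=\theta(x_i(-a)*Y).\tag{11}$$
If $a\chi_i(Y)<1$, both assertions follow from (3). Conversely, suppose $x_i(-a)\theta(Y)\in U_{w_K}$. The same then holds for all $a'\in[0,a]$. By (F4), $x_i(-a')Y\in U^-_{w_K}B$, so
$$1-a'\chi_i(Y)=\xi_{\omega_i}^*(x_i(-a')Y\xi_{\omega_i})\ne0$$
throughout this interval. This proves (11). In particular, $\theta(Y)_{s_i}=x_i(1/\chi_i(Y))$.

The second is that, for $Y,Y'\in U^-_{w_K}$,
$$Y\mid Y'\quad\Longrightarrow\quad\theta(Y')\mid\theta(Y).\tag{12}$$
Suppose $g\in U_{K,\ge0}$ satisfies $g^{-1}\theta(Y')\in U_{w_K}$. Remove the factors of $g$ one at a time, using (11). At each step $\chi_i(Y)\le\chi_i(Y')$, and by (3) the operation $x_i(-a)*$ preserves the relation $Y\mid Y'$. We conclude that $g^{-1}\theta(Y)\in U_{w_K}$. Since $U_{w_K}$ is open, we may take $g=\theta(Y')z^{-1}$ for any $z\in U_{w_K}$ near $1$. Letting $z\to1$ proves (12).

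Now fix an infinite reduced word that begins with a word for $w_K$. Let $w_m$ be its prefixes, for $m\ge\ell(w_K)$. Let $\bar Y_m\in U^-_{w_K}$ be the image of $Y_{w_m}$ under the homomorphism that deletes all factors $y_j$ with $j\notin K$. Put $\theta_m=\theta(\bar Y_m)$.

By (12), $\theta_{m+1}\mid\theta_m$. By compactness and (1), the $\theta_m$ converge to an element $\Theta(X)\in U_{K,\ge0}$ that divides all of them. By Lemma 5.2,
$$a\le d_i(X)\iff a\le1/\chi_i(\bar Y_m)\ \ \forall m\iff x_i(a)\mid\theta_m\ \ \forall m\iff x_i(a)\mid\Theta(X).$$
For such $a$, replacing $X$ by $x_i(-a)X$ replaces $Y_w$ by $x_i(-a)*Y_w$. By (3), this operation commutes with deleting the letters outside $K$. By (11), it therefore replaces $\theta_m$ by $x_i(-a)\theta_m$. ∎

So, along a word in the letters of $K$, the greedy parameters of $X$ are those of the finite product $\Theta(X)$. Suppose $\Theta(X)\in U_v$. By (F1), such a word is admissible exactly when it is a reduced word of some $u\le v$, and its greedy product is then $\Theta(X)_u$.

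Apply this to the successive quotients $Q_k$. It shows that braid moves preserve both admissibility and the greedy product. An admissible word has no two equal adjacent letters, so it is reduced by Tits' solution of the word problem. This proves (P3).

We obtain one more property. Call an ideal $D$ of a Coxeter group *confluent* if, whenever $us_i$ and $us_j$ are distinct covers of $u$ in $D$, the group $W_{\{i,j\}}$ is finite and $uW_{\{i,j\}}\subseteq D$. Then **$D(X)$ is confluent**. Indeed, apply the preceding discussion to $\Gamma_u(X)^{-1}X$ with $K=\{i,j\}$, and note that $s_i,s_j\le v$ forces $v=w_K$.

## 6. Directedness

Fix $X\in\mathcal P$, and write $D=D(X)$ and $\Gamma_u=\Gamma_u(X)$. Confluence alone does not imply (P4), since $W$ itself is confluent. We shall also use the bound $\|\Gamma_u\|<\|X\|$, which follows from (P1).

### 6.1. Convexity

The following is a standard variant of Newman's lemma.

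**Lemma 6.1.** *A confluent ideal with a maximal element $w$ is the interval $[1,w]$.*

*Proof.* We show, by descending induction on $u\le w$, that every cover $us_i$ of $u$ in the ideal is at most $w$. This is vacuous for $u=w$. Otherwise choose $j$ with $u<us_j\le w$. If $j=i$ we are done. If not, the ideal contains a saturated chain from $us_j$ to $uw_{\{i,j\}}$. By induction the whole chain is at most $w$, and hence so is $us_i$. ∎

Let $P$ be the union of the closed alcoves $u\overline{\mathcal A}$ with $u\in D$, and let $\Sigma=\bigcup_{u\in D}\operatorname{Inv}(u)$.

The alcoves around a point of $P$ form a finite coset $uW_K$, with $u$ minimal. By Lemma 6.1, $D\cap uW_K=u[1,v]$ for some $v\in W_K$. The chambers of a weak order interval $[1,v]$ form a convex cone. So $P$ is closed, connected and locally convex. By the Tietze–Nakajima theorem [Va], such a set is convex. As $P$ is a union of alcoves containing $\mathcal A$, it follows that
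$$P=\{p:\gamma(p)\ge0\text{ for all }\gamma\in\Phi^+\setminus\Sigma\},\qquad D=\{u:\operatorname{Inv}(u)\subseteq\Sigma\}.\tag{13}$$
Finitely many of these inequalities suffice. The recession cone
$$C=\{\mu\in\mathbb V:\bar\gamma(\mu)\ge0\text{ for all }\gamma\in\Phi^+\setminus\Sigma\}$$
is rational with respect to $\Lambda$.

For $\mu\in C$, let $P_\mu\supseteq P$ be defined by only those inequalities in (13) with $\gamma\in\Phi_\mu$. The omitted roots increase strictly in direction $\mu$. Hence:

$(*)$ For any bounded set $S$, the sets $P$ and $P_\mu$ agree on $S+\tau\mu$ for all large $\tau$.

### 6.2. An inequality along walls

For $A=x_{i_1}(a_1)\cdots x_{i_l}(a_l)\in U_w$, written along a reduced word, put
$$\eta(A)=\sum_k(\log a_k)\,\beta_k^\vee.$$
By (4), $\langle\omega_i,\eta(A)\rangle=\log\Delta_{w^{-1}\omega_i}(A)$. So $\eta(A)$ does not depend on the word. Write $\eta_u=\eta(\Gamma_u)$.

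If $u,us_i\in D$, let $a(u,i)=\big|\,\|\Gamma_{us_i}\|-\|\Gamma_u\|\,\big|$. This is the greedy parameter on the panel between the two alcoves, and $0<a(u,i)<\|X\|$. Whichever of $u$ and $us_i$ is longer,
$$\eta_{us_i}-\eta_u=(\log a(u,i))\,(u\alpha_i)^\vee.\tag{14}$$

**Lemma 6.2.** *Suppose $u\le u'$, $u\alpha_i=u'\alpha_j=\beta\in\Phi^+$ and $u's_j\in D$. Then*
$$\log a(u,i)+\langle\beta,\eta_u\rangle\le\log a(u',j)+\langle\beta,\eta_{u'}\rangle.$$

*Proof.* Put $v=u^{-1}u'$. Then $s_iv=vs_j$, and this element is longer than $v$. Writing $a=a(u,i)$ and $a'=a(u',j)$, we have
$$\Gamma_u^{-1}\Gamma_{u's_j}=x_i(a)A=A'x_j(a'),\qquad A,A'\in U_v.$$
Since $\eta_{u'}=\eta_u+u\,\eta(A')$, we must show that
$$\kappa=\log a-\log a'-\langle\alpha_i,\eta(A')\rangle$$
is nonpositive.

Computing $\eta$ from the two factorizations gives
$$(\log a)\alpha_i^\vee+s_i\eta(A)=\eta(A')+(\log a')\alpha_i^\vee.$$
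Applying $s_i$, we get $\eta(A)-\eta(A')=\kappa\alpha_i^\vee$. Thus $e^\kappa=\Delta(A)/\Delta(A')$, where $\Delta=\Delta_{v^{-1}\omega_i}$.

We have $\langle v^{-1}\omega_i,\alpha_j^\vee\rangle=1$, so $e_j$ kills the extremal vector $\xi_{v^{-1}\omega_i}$. Together with (F2), this gives
$$\Delta(A')=\Delta(A'x_j(a'))=\Delta(x_i(a)A)\ge\Delta(A).\qquad∎$$

Call positive roots $\beta,\beta'$ *opposed* if $\bar\beta'=-c\bar\beta$ for some $c>0$. Their walls are then parallel, and $\mathcal A$ lies between them.

**Lemma 6.3.** *Let $0\ne\mu\in C\cap\Lambda$, and let $\beta,\beta'\in\Phi_\mu$ be opposed. Then the interior of $P$ contains no segment that joins $H_\beta$ to $H_{\beta'}$ perpendicularly.*

*Proof.* Suppose such a segment exists. We first put it in good position.

The linear parts of the roots outside $\Phi_\mu$ span a nonzero subspace that is stable under every reflection. By irreducibility they span $\mathbb V^*$. So some root $\gamma\notin\Phi_\mu$ has $\langle\gamma,\beta^\vee\rangle\ne0$. Slide the segment in direction $\mu$ until its interior crosses a wall parallel to $H_\gamma$. Then perturb it parallel to $H_\beta$, so that it lies in no wall and meets no intersection of two walls. It is still in the interior of $P$.

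Going from $H_\beta$ to $H_{\beta'}$, the segment passes through alcoves $u_0,\dots,u_r\in D$, with $u_k=u_{k-1}s_{j_k}$. The root $\gamma_k=u_{k-1}\alpha_{j_k}$ decreases along the segment, whose direction is $\bar\beta^\vee$. So
$$n_k=-\langle\beta,\gamma_k^\vee\rangle>0.$$

Translate the segment by $m\mu$, for an integer $m\ge0$. Let $b_m$ and $b_m'$ be the parameters of its two end panels. Let $a_{k,m}$ be the parameter of its $k$-th interior panel. The numbers $n_k$ do not change under translation.

For large $m$, both sequences $t_{m\mu}u_0$ and $t_{m\mu}u_r$ increase in weak order, and $t_{m\mu}$ fixes $\beta$ and $\beta'$. By Lemma 6.2, the two sequences
$$\log b_m+\langle\beta,\eta_{t_{m\mu}u_0}\rangle,\qquad\log b'_m-c\,\langle\beta,\eta_{t_{m\mu}u_r}\rangle$$
are bounded below. Divide the second by $c$, add it to the first, and use (14). We obtain
$$b_m\,(b_m')^{1/c}\prod_{k=1}^ra_{k,m}^{\,n_k}\ge\varepsilon>0\qquad\text{for all large }m.\tag{15}$$

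All the parameters in (15) are less than $\|X\|$. By construction, $\gamma_k\notin\Phi_\mu$ for some $k$. For this $k$, the elements $u_{k-1}$ and $u_k$ give the same set (8). So the eventually increasing sequences $t_{m\mu}u_{k-1}$ and $t_{m\mu}u_k$ are cofinal in each other. The bounded increasing function $u\mapsto\|\Gamma_u\|$ thus has the same limit along both. Hence $a_{k,m}\to0$, contradicting (15). ∎

### 6.3. Proof of (P4) for $|I|\ge3$

**Step 1. No linear part $\bar\beta$ takes both signs on $C$.**

Suppose otherwise, and let $\beta$ be any positive root of least height with this property. Let $L$ be the span of $C$. Choose $\mu$ in the relative interior of $C$ with $\bar\beta(\mu)=0$. The roots defining $P_\mu$ have linear parts that vanish on $L$. The recession cone of $P_\mu$ is exactly $L$, because if $\nu$ lies in that cone then $\mu+\varepsilon\nu\in C$ for small $\varepsilon>0$.

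We claim that $\bar\beta^\vee\in L$. Let $\gamma\in\Phi^+$ define a facet of $P_\mu$. This facet is invariant under $L$, so $H_\beta$ crosses its relative interior. By $(*)$, there is a generic point $p$ of $H_\beta\cap H_\gamma$ near which $P$ is the half-space $\gamma\ge0$. The roots vanishing at $p$ form a finite root system of rank two.

The root $\gamma$ is simple in this system. Otherwise $D$ would contain the lowest alcove at $p$ and both of its neighbours at $p$. Confluence would then put $p$ in the interior of $P$.

Let $\gamma'$ be the other simple root. Then $\beta=k\gamma+l\gamma'$ with integers $k\ge0$ and $l\ge1$. So $\bar\gamma'$ also takes both signs on $C$, and minimality of height gives $\beta=\gamma'$. Hence $\langle\gamma,\beta^\vee\rangle\le0$. This holds for every facet, so $-\bar\beta^\vee$ lies in the recession cone $L$. The claim follows.

Suppose $\dim L=1$, so that $C=L$. Since $\delta$ is a positive combination of all the simple roots, at least two simple roots have linear parts that are nonzero on $L$. The claim applies to both, so their walls are parallel. This is impossible when $|I|\ge3$.

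So $\dim L\ge2$, and we can choose $\mu$ as above in $\Lambda\setminus\{0\}$. By the claim, a line through $\mathcal A$ in direction $\bar\beta^\vee$ lies in the interior of $P_\mu$. It contains a segment from $H_\beta$ to the wall of an opposed root. By $(*)$, a translate of that segment in direction $\mu$ lies in the interior of $P$. This contradicts Lemma 6.3.

**Step 2. Confluence at infinity.**

Let $0\ne\mu\in C\cap\Lambda$. The walls of $\Phi_\mu$ are the walls of a reflection group $W_\mu$, which is a possibly empty product of irreducible affine Weyl groups. Its chambers are orthogonal products of simplices and a Euclidean space [Bo, Chapter V, §3]. Index them by $W_\mu$, taking as base chamber the one that contains $\mathcal A$. The chambers inside $P_\mu$ form an ideal $D_\mu$ of $W_\mu$. We claim that $D_\mu$ is confluent.

Suppose a chamber has two covers in $D_\mu$, across the walls of positive roots $\beta$ and $\beta'$.

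If these walls are parallel, then $\beta$ and $\beta'$ are opposed, and the two facets are the ends of a one-dimensional simplex factor. A perpendicular segment joining their relative interiors lies in the interior of $P_\mu$. By $(*)$, this contradicts Lemma 6.3.

So the two facets meet in a face of codimension two. Choose a generic point $p$ of this face, far out in direction $\mu$. Every wall through $p$ belongs to $\Phi_\mu$, and $P$ agrees with $P_\mu$ near $p$. Confluence of $D$ shows that all the chambers around the face belong to $D_\mu$, as required.

**Step 3. Conclusion.**

By Zorn's lemma, every element of $D$ lies in a maximal directed ideal $J\subseteq D$. If some such $J$ is finite, its top element is maximal in $D$, and Lemma 6.1 finishes the proof. Assume then that all such $J$ are infinite. It suffices to show that there is only one.

By (8), the union of the inversion sets of the elements of $J$ has the form
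$$N_\mu\cup(\operatorname{Inv}(u)\cap\Phi_\mu),\qquad0\ne\mu\in\Lambda.$$
This set lies in $\Sigma$. So $\mu\in C$, and the $W_\mu$-chamber $z$ that contains $u\mathcal A$ belongs to $D_\mu$. By (8) and (13), a larger element of $D_\mu$ would give a larger directed ideal in $D$. Hence $z$ is maximal in $D_\mu$. By Step 2 and Lemma 6.1, $D_\mu=[1,z]$.

Thus $P_\mu$ is a finite union of chambers. Every root of $\Phi_\mu$ is therefore bounded on $P$, and so its linear part vanishes on $C$. Using Step 1 for the second equality, we get
$$\Phi_\mu=\{\gamma:\bar\gamma|_C=0\},\qquad N_\mu=\{\gamma\in\Phi^+:\bar\gamma\text{ takes a negative value on }C\}.$$
These two sets do not depend on $J$. Neither does $z$, the greatest element of $D_\mu$. So $J$ is unique, and $D=J$. ∎

### 6.4. The two types with $|I|=2$

Write $I=\{0,1\}$. We unfold $A_1^{(1)}$ to $A_3^{(1)}$, and $A_2^{(2)}$ to $D_4^{(1)}$. Let $I_0\sqcup I_1$ be the bipartition of the larger diagram, suitably labelled. The assignment $e_s\mapsto\sum_{i\in I_s}e_i$ respects the Serre relations. So it induces a continuous homomorphism $\iota$ of completed unipotent groups, with
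$$\iota(x_s(a))=\prod_{i\in I_s}x_i(a),\qquad\chi_i(\iota X)=\chi_s(X)\quad(i\in I_s).$$

Let $\mathcal P$ be the preimage under $\iota$ of the set already constructed for the larger diagram. Property (P1) is inherited. The factors of $\iota(x_s(a))$ commute, so (10) gives (P2), with $d_s(X)=\min_{i\in I_s}d_i(\iota X)$. Admissible words alternate between the two letters, so (P3) holds.

If $d_0(X)$ and $d_1(X)$ were both positive, the directed ideal $D(\iota X)$ would contain all the simple reflections. These have no upper bound in an infinite Coxeter group. So $D(X)$ is a chain, and (P4) holds. This completes the proof of Proposition 5.1. ∎

## 7. Factorizations in affine type

### 7.1. Two lemmas

**Lemma 7.1.** *Let $X\in\mathcal P$ and $Y\in U_v$, and suppose $Y^{-1}X\in\mathcal P$. Then $Y\mid\Gamma_w(X)$ for some $w\in D(X)$. In particular, $v\in D(X)$.*

*Proof.* We induct on $\ell(v)$. Write $Y=x_i(a)Y'$ with $a>0$ and $Y'$ shorter. By (P1), $X'=x_i(-a)X$ lies in $\mathcal P$, so $a\le d_i(X)$. By induction, $Y'\mid\Gamma_w(X')$ for some $w\in D(X')$.

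If $a=d_i(X)$, then $x_i(a)\Gamma_w(X')=\Gamma_{s_iw}(X)$. If $a<d_i(X)$, then $s_i\in D(X')$. By (P4) we may enlarge $w$ so that $s_i\le w$, and then $x_i(a)\Gamma_w(X')=\Gamma_w(X)$. ∎

Suppose $D(X)$ is infinite. By (P4), $D(X)=W(\mathbf m(X))$ for some infinite reduced word $\mathbf m(X)$. The greedy parameters along this word have sum at most $\|X\|$. Denote the resulting infinite product by $\Gamma_\infty(X)$. By (P3) and Theorem B(a),
$$\text{the greedy product along any }\mathbf j\le\mathbf m(X)\text{ equals }\Gamma_\infty(X).\tag{16}$$

For an infinite reduced word $\mathbf i$, let $w_k$ be its prefixes, and put $\beta_k=w_{k-1}\alpha_{i_k}$. Write $\operatorname{Inv}(\mathbf i)$ in the form (8), and set
$$F(\mathbf i)=\{k:\beta_k\in\Phi_\mu\}.$$
This set is finite. It is empty exactly when $\mathbf i$ is minimal in its block.

Part (i) of the next lemma adapts the argument of [LP, Proposition 10.9], which deduces the injectivity conjecture from the principal ideal conjecture.

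**Lemma 7.2.** *Let $X\in\mathcal P$, and let $\mathbf a$ be a positive sequence such that*
$$Q_k=\big(x_{i_1}(a_1)\cdots x_{i_k}(a_k)\big)^{-1}X\in\mathcal P\qquad\text{for all }k.$$
*Then $\mathbf a$ is summable, $W(\mathbf i)\subseteq D(X)$, and:*

(i) *$a_k=d_{i_k}(Q_{k-1})$ for all $k\notin F(\mathbf i)$;*

(ii) *$x_{\mathbf i}(\mathbf a)=\Gamma_\infty(X)$.*

*Proof.* Summability follows from (P1), and the inclusion from Lemma 7.1.

(i) Suppose $k\notin F(\mathbf i)$ and $a_k<d_{i_k}(Q_{k-1})$. Then $s_{i_k}\in D(Q_k)$. By Lemma 7.1, $D(Q_k)$ also contains all prefixes of the tail $\mathbf i'=i_{k+1}i_{k+2}\cdots$.

Since $\beta_k\in N_\mu$, there is $N>0$ with $\beta_k+N\delta\in N_\mu\setminus\operatorname{Inv}(w_k)$. Applying $w_k^{-1}$ gives $N\delta-\alpha_{i_k}\in\operatorname{Inv}(\mathbf i')$. By (P4), some element of $W$ has both $\alpha_{i_k}$ and $N\delta-\alpha_{i_k}$ as inversions. Both roots are then negative on one alcove, although their sum is the positive constant $N$. This is a contradiction.

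(ii) Choose $\mathbf j\le\mathbf i$ with inversion set $N_\mu$, and put $\mathbf b=R_{\mathbf i}^{\mathbf j}(\mathbf a)$. The partial products for $(\mathbf j,\mathbf b)$ divide partial products for $(\mathbf i,\mathbf a)$. By (P1), $(\mathbf j,\mathbf b)$ therefore satisfies the hypothesis of the lemma. By (i), $\mathbf b$ is the sequence of greedy parameters along $\mathbf j$. Theorem B(a) and (16) give $x_{\mathbf i}(\mathbf a)=x_{\mathbf j}(\mathbf b)=\Gamma_\infty(X)$. ∎

### 7.2. Proof of Theorem C

Let $X=x_{\mathbf i}(\mathbf a)\in\Omega$ and $Z\in\overline U$. By (P1), Lemma 7.2 applies to $XZ$ and gives
$$\Gamma_\infty(XZ)=X.$$
This proves **(d)**.

Taking $Z=1$, we get $\mathbf i\le\mathbf m(X)$ and $X=\Gamma_\infty(X)$. Conversely, (16) gives a factorization of $X$ of every type $\mathbf j\le\mathbf m(X)$. This proves the first assertion of **(a)**. Two words with an upper bound have a least one, whose ideal is generated by the joins of their prefixes. The formula for intersections follows.

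The factorization given by (16) has all its tails in $\Omega$, and its parameters are maximal subject to the quotients lying in $\mathcal P$. Since $\Omega\subseteq\mathcal P$, it is greedy. This proves **(b)**.

For **(c)**, suppose first that $\mathbf i$ is minimal in its block. Then Lemma 7.2(i) determines $\mathbf a$ recursively from $X$, so $x_{\mathbf i}$ is injective.

For the converse we use the splitting argument of [LP, Proposition 6.2]. Let $k=\max F(\mathbf i)$, and put $i=i_k$ and $\mathbf i'=i_{k+1}i_{k+2}\cdots$. Let $\nu$ be the image of $\mu$ under the linear part of $w_{k-1}^{-1}$. By (8), $\operatorname{Inv}(i\mathbf i')=\{\alpha_i\}\cup N_\nu$, with $\bar\alpha_i(\nu)=0$. So $\operatorname{Inv}(\mathbf i')=s_iN_\nu=N_\nu$, and Theorem B gives $E_{i\mathbf i'}\subseteq E_{\mathbf i'}$. For every $c\in(0,a_k)$ we then have
$$x_i(-c)(X^{(k-1)})^{-1}X\in E_{i\mathbf i'}\subseteq E_{\mathbf i'}.$$
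Thus $X$ has a factorization of type $\mathbf i$ whose $k$-th parameter is $c$, and $x_{\mathbf i}$ is not injective. ∎

### 7.3. All fibres

Fix $X\in\Omega$ and an infinite reduced word $\mathbf i$. For $S\subseteq F(\mathbf i)$, let $u_k^S$ be the ordered product of the $s_{i_l}$ with $l\le k$ and $l\notin S$. Call $S$ *allowed* if
$$u^S_{k-1}<u^S_{k-1}s_{i_k}\in W(\mathbf m(X))\qquad\text{for all }k\ge1.$$

**Theorem 7.3.** *The map $\mathbf a\mapsto(r_k)$, where $r_k=a_k/d_{i_k}(Q_{k-1})$, gives a bijection*
$$x_{\mathbf i}^{-1}(X)\longrightarrow\bigsqcup_{S\text{ allowed}}(0,1)^S.$$
*Here $(0,1)^S$ denotes the set of sequences with $0<r_k<1$ for $k\in S$ and $r_k=1$ otherwise.*

*Proof.* By (P1) and Lemma 7.2(ii), the fibre consists exactly of the sequences with $0<a_k\le d_{i_k}(Q_{k-1})$ for all $k$. Such a sequence is determined by $(r_k)$. By Lemma 7.2(i), the set $S=\{k:r_k<1\}$ lies in $F(\mathbf i)$.

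A prescribed sequence $(r_k)$ in $(0,1]$ occurs exactly when $s_{i_k}\in D(Q_{k-1})$ at every step. If $r_k=1$, then by definition
$$D(Q_k)=\{v:s_{i_k}\le s_{i_k}v\in D(Q_{k-1})\}.$$
If $r_k<1$, then $D(Q_k)=D(Q_{k-1})$. Indeed, both ideals are directed, both contain $s_{i_k}$, and they have the same elements above $s_{i_k}$. By induction,
$$D(Q_k)=\{v:u_k^S\le u_k^Sv\in D(X)\}.$$
So $(r_k)$ occurs exactly when $S$ is allowed. ∎

### 7.4. Non-reduced words

The *reduction* of an arbitrary infinite word is obtained by reading it from left to right and discarding each letter that would not increase the length of the element built so far.

**Theorem 7.4.** *Let $\mathbf i$ be any infinite word in affine type, with reduction $\mathbf j$, and let $X=x_{\mathbf i}(\mathbf a)$. If $\mathbf j$ is infinite, then $X\in E_{\mathbf j}$. If $\mathbf j$ is a finite word for $w$, then $X\in U_w$.*

*Proof.* By (F1), the cells that contain the partial products $X^{(k)}$ are indexed by the prefixes of $\mathbf j$.

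Suppose $\mathbf j$ is infinite. Then $X$ and all its tails lie in $\mathcal P$. By Lemma 7.1, $\mathbf j\le\mathbf m(X)$, and $\Gamma_\infty(X)=X^{(k)}Z_k$ with $Z_k\in\overline U$. Since
$$\|Z_k\|\le\|X\|-\|X^{(k)}\|\to0,$$
we get $\Gamma_\infty(X)=X$ from (1). Now (16) gives $X\in E_{\mathbf j}$.

Suppose $\mathbf j$ is finite. All sufficiently late letters of $\mathbf i$ lie in the right descent set $K$ of $w$, and $W_K$ is finite. By (F4), a late tail of the product lies in $U_{K,\ge0}$. Hence $X\in U_wU_{K,\ge0}=U_w$. ∎
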